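\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rI}{\mathrm{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

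\title{A Short Proof of Large Deviations for Currents\\ of Free Fermions in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ohm's law has been observed in wires of nearly atomic size. Aza, Bru, de
Siqueira Pedra and Ratsimanetrimanana gave a mathematical counterpart of this
observation for free lattice fermions with ergodic disorder: the current
density in a box obeys a large deviation principle whose speed is the volume
of the box. Their main theorem states that the generating function of the
current has a deterministic and continuously differentiable thermodynamic
limit. We give a short, self-contained proof of this theorem under the same
hypotheses, and find in addition that the limit is real analytic. The KMS
condition turns the generating function into the space average of a single
continuous function of the disorder and of the region where the field acts.
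Compactness and the pointwise ergodic theorem then give the limit. No decay
estimate, box decomposition or finite-volume approximation of the state is
needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The current in a very small conductor is a quantum observable, and there is no
a priori reason for it to stay close to the value that classical conductivity
theory assigns to it. Yet phosphorus-doped silicon nanowires were found in
2012 to follow Ohm's law at $4.2~\mathrm{K}$ \cite{Weber}. One is thus led to
ask how fast the quantum uncertainty of the current density decreases when the
sample grows.

For lattice fermions in disordered media, the expectation value of the linear
response current density has a deterministic macroscopic limit \cite{BPH,BP}.
In the non-interacting case, Aza, Bru, de Siqueira Pedra and
Ratsimanetrimanana \cite{ABPR} proved that deviations from this limit are
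exponentially unlikely in the volume. Their large deviation principle (LDP)
follows, by the G\"artner-Ellis theorem, from \cite[Theorem 3.1]{ABPR}, which
asserts the existence and differentiability of the limiting generating
function. That theorem is the subject of the present paper.

The proof in \cite[Section 4]{ABPR} cuts the state, the dynamics and the
current into boxes of fixed size. The errors are controlled by Combes-Thomas
estimates and a Bogoliubov-type inequality, and the boxes are averaged with the
Akcoglu-Krengel theorem. Differentiability comes from a separate bound on
second derivatives and the Arzel\`a-Ascoli theorem. Bru, de Siqueira Pedra and
Ratsimanetrimanana \cite{BPR} later used the same decomposition, with a bound
on third derivatives, to obtain the limit of the current fluctuations, and
explained how smoothness follows. We know of no other proof.

Our argument rests on two observations.
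\begin{itemize}
\item[(a)] In the infinite system, the KMS condition gives the derivative of
the generating function exactly, as a sum of diagonal matrix elements of an
explicit one-particle operator over the region $\Lambda$ where the field acts.
\item[(b)] If $\Lambda$ is regarded as one more coordinate of the
configuration, next to the disorder $\omega$, then the configuration space is
compact and the operator in (a) is strongly continuous on it. Seen from most
of its sites, a large box is close to $\Z^d$ in this space. Uniform continuity
therefore removes the boundary, and what remains is an ergodic average.
\end{itemize}
The sums in (a) have bounded terms, so that no off-diagonal decay is ever
required. Regularity is read off from the formula for the limit. The
exceptional set of realizations does not depend on the parameters of the
model, because we only average continuous functions.

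The ingredients have precedents. The computation behind (a) is the commutation
argument of Gaudin \cite{Gaudin}, see also \cite[Section 5.2.4]{BR}. For a
finite system, the resulting two-point function already appears in the proof
of \cite[Proposition 4.9]{ABPR}, where it serves to bound derivatives. The
reduction of a generating function to a one-particle trace was used by
Lebowitz, Lenci and Spohn \cite{LLS} for the particle number of homogeneous
ideal gases. Algebras of covariant operators and their trace per unit volume
are standard in Bellissard's approach to disordered solids \cite{BES}, and
Kellendonk and Schulz-Baldes \cite{KS} add the position of the boundary of a
half-space to the disorder space. In (b) we do the same with an arbitrary
region. The ensuing limit theorem is a relative of the Szeg\H{o} theorems for
ergodic operators \cite{KP}. Our contribution is to combine these ideas so that
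the estimates of \cite{ABPR} become unnecessary. Beyond textbook facts on
$C^*$-algebras and KMS states, the proof of the main theorem quotes only the
pointwise ergodic theorem.

The plan of the paper is the following:
\begin{itemize}
\item Section \ref{sec:setup} describes the model of \cite{ABPR}.
\item Section \ref{sec:main} states the main theorem and derives the LDP.
\item Section \ref{sec:proofs} contains the proof. Observation (a) corresponds
to Lemma \ref{lem:tilt} and Proposition \ref{prop:exact}, and observation (b)
to Proposition \ref{prop:average}.
\item Appendix \ref{app:LD} recalls the G\"artner-Ellis theorem, which is used
only for the LDP.
\end{itemize}

\begin{notation}
Scalar products are linear in their second argument, and
$|\varphi\rangle\langle\psi|$ is the operator
$\xi\mapsto\langle\psi,\xi\rangle\varphi$. For an element $A$ of a
$C^*$-algebra, $\re A\doteq(A+A^*)/2$ and $\im A\doteq(A-A^*)/(2i)$. The
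canonical basis of $\R^d$ is $e_1,\dots,e_d$, and
$\Lambda_L\doteq\Z^d\cap[-L,L]^d$ for $L\in\N$.
\end{notation}

\section{Setup of the Problem}\label{sec:setup}

\subsection{Random Tight-Binding Model}

\noindent\underline{(i):} Fix $d\in\N$. Let $\mathfrak b$ be the set of
non-oriented nearest-neighbor edges of $\Z^d$ and $\mathbb D\subset\mathbb C$
the closed unit disc. Realizations $\omega=(\omega_1,\omega_2)$ of the disorder
belong to
\[
\Omega\doteq[-1,1]^{\Z^d}\times\mathbb D^{\mathfrak b}.
\]
This space is compact and metrizable in the product topology, and its Borel
$\sigma$-algebra is the product $\sigma$-algebra. The translation $\chi_x$ by
$x\in\Z^d$ is given by
\[
(\chi_x\omega)_1(y)\doteq\omega_1(y+x),\qquad
(\chi_x\omega)_2(\{y,y'\})\doteq\omega_2(\{y+x,y'+x\}).
\]
The law of the disorder is any translation invariant, ergodic probability
measure on $\Omega$. Its expectation is written $\mathbb E$.

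\medskip
\noindent\underline{(ii):} Let $\hh\doteq\ell^2(\Z^d;\mathbb C)$, with canonical
basis $\{\ee_x\}_{x\in\Z^d}$. For $\Lambda\subset\Z^d$, $P_\Lambda$ is the
orthogonal projection onto $\ell^2(\Lambda)$. Given $\vartheta,\lambda\geq0$,
the hopping operators are defined by
\begin{equation}\label{eq:T}
T_k^{(\omega)}\ee_x\doteq
-\Big(1+\vartheta\,\overline{\omega_2(\{x,x+e_k\})}\Big)\ee_{x+e_k},
\qquad k\in\{1,\dots,d\},
\end{equation}
and the random Laplacian and one-particle Hamiltonian by
\begin{equation}\label{eq:h}
\Delta_{\omega,\vartheta}\doteq 2d+2\sum_{k=1}^d\re T_k^{(\omega)},\qquad
h^{(\omega)}\doteq\Delta_{\omega,\vartheta}+\lambda\omega_1 ,
\end{equation}
where $\omega_1$ acts by multiplication.

\subsection{Algebraic Setting}

\noindent\underline{(i):} The CAR algebra $\cU$ is the unital $C^*$-algebra
generated by elements $a(\psi)$, antilinear in $\psi\in\hh$, with
\begin{equation}\label{eq:CAR}
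a(\psi)a(\varphi)+a(\varphi)a(\psi)=0,\qquad
a(\psi)a(\varphi)^*+a(\varphi)^*a(\psi)=\langle\psi,\varphi\rangle .
\end{equation}
One has $\|a(\psi)\|\leq\|\psi\|$. The dynamics is the group of
$*$-automorphisms determined by
$\tau_t^{(\omega)}(a(\psi))=a(\rme^{ith^{(\omega)}}\psi)$.

\medskip
\noindent\underline{(ii):} For $\beta>0$, let $\varrho^{(\omega)}$ be the unique
$(\tau^{(\omega)},\beta)$-KMS state. Since $h^{(\omega)}$ is bounded,
$a(\varphi)^*$ is entire analytic for $\tau^{(\omega)}$, with
$\tau^{(\omega)}_{i\beta}(a(\varphi)^*)=a(\rme^{-\beta h^{(\omega)}}\varphi)^*$.
The KMS condition \cite[Section 5.3.1]{BR} thus gives
\begin{equation}\label{eq:KMS}
\varrho^{(\omega)}\big(a(\varphi)^*B\big)
=\varrho^{(\omega)}\big(B\,a(\rme^{-\beta h^{(\omega)}}\varphi)^*\big),
\qquad \varphi\in\hh,\ B\in\cU .
\end{equation}
We use no other property of this state.

\subsection{Current Densities}

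\noindent\underline{(i) Currents:} The paramagnetic current on the oriented
edge $(x,y)$ is
\[
I^{(\omega)}_{(x,y)}\doteq-2\im\big(\langle\ee_x,\Delta_{\omega,\vartheta}
\ee_y\rangle\,a(\ee_x)^*a(\ee_y)\big).
\]

\noindent\underline{(ii) Conductivity:} For finite, non-empty
$\Lambda\subset\Z^d$ and $u\in\R$, the conductivity observable is the matrix
with entries
\begin{align}
\{\mathcal C^{(\omega)}_\Lambda(u)\}_{k,q}\doteq{}&
\frac1{|\Lambda|}\sum_{x,y,x+e_k,y+e_q\in\Lambda}\int_0^u
i\big[\tau^{(\omega)}_{-t}(I^{(\omega)}_{(y+e_q,y)}),
I^{(\omega)}_{(x+e_k,x)}\big]\dd t\notag\\
&+\frac{2\delta_{k,q}}{|\Lambda|}\sum_{x\in\Lambda}
\re\big(\langle\ee_{x+e_k},\Delta_{\omega,\vartheta}\ee_x\rangle\,
a(\ee_{x+e_k})^*a(\ee_x)\big).\label{eq:cond}
\end{align}

\noindent\underline{(iii) Linear response current density:} Let
$\vec w\in\R^d$ be a unit vector and $\cE\in C_0^0(\R;\R^d)$ a continuous,
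compactly supported function of time, the electric field. The current density
in $\Lambda$, in the direction $\vec w$ and at time zero, is the self-adjoint
element
\begin{equation}\label{eq:current}
\mathbb I^{(\omega,\cE)}_\Lambda\doteq\sum_{k,q=1}^d w_k\int_{-\infty}^0
\cE_q(\alpha)\,\{\mathcal C^{(\omega)}_\Lambda(-\alpha)\}_{k,q}\,\dd\alpha .
\end{equation}
It is linear in $\cE$. For its physical derivation, see
\cite[Appendix C]{ABPR}.

\section{Main Results}\label{sec:main}

The generating function of the current in the box $\Lambda_L$ is
\begin{equation}\label{eq:JL}
\rJ_L^{(\omega,\cE)}\doteq\frac1{|\Lambda_L|}\ln\varrho^{(\omega)}
\Big(\rme^{|\Lambda_L|\,\mathbb I^{(\omega,\cE)}_{\Lambda_L}}\Big).
\end{equation}

\begin{theorem}[Limiting generating function]\label{thm:main}
There is a measurable set $\tilde\Omega\subset\Omega$ of full measure such
that, for all $\beta>0$, $\vartheta,\lambda\geq0$, $\omega\in\tilde\Omega$,
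$\cE\in C_0^0(\R;\R^d)$ and unit vectors $\vec w\in\R^d$:
\begin{itemize}
\item[(i)] The following limits exist and agree:
\[
\rJ^{(\cE)}\doteq\lim_{L\to\infty}\mathbb E\big[\rJ_L^{(\cdot,\cE)}\big]
=\lim_{L\to\infty}\rJ_L^{(\omega,\cE)}.
\]
\item[(ii)] The function $s\mapsto\rJ^{(s\cE)}$ from $\R$ to $\R$ is convex and
real analytic. In particular, it is continuously differentiable.
\item[(iii)] For all $n\in\N$ and $s\in\R$,
$\partial_s^n\rJ_L^{(\omega,s\cE)}\to\partial_s^n\rJ^{(s\cE)}$ as $L\to\infty$.
\end{itemize}
\end{theorem}

The proof occupies Section \ref{sec:proofs} and also yields a formula for the
limit, Equation \eqref{eq:formula}. Assertions (i) and (ii) contain
\cite[Theorem 3.1]{ABPR}. Assertion (iii) for $n=2$ and $s=0$ is the almost
sure convergence of current fluctuations found in \cite{BPR}. For $n=1$ and
$s=0$, it identifies the macroscopic current density:
\[
x^{(\cE)}\doteq\partial_s\rJ^{(s\cE)}\big|_{s=0}
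=\lim_{L\to\infty}\varrho^{(\omega)}\big(\mathbb I^{(\omega,\cE)}_{\Lambda_L}\big),
\qquad\omega\in\tilde\Omega .
\]

Let $\mathfrak m_L^{(\omega)}$ be the distribution of the current density, that
is, the compactly supported probability measure on $\R$ with
$\int f\,\dd\mathfrak m_L^{(\omega)}
=\varrho^{(\omega)}(f(\mathbb I^{(\omega,\cE)}_{\Lambda_L}))$ for all continuous
$f$. As in \cite{ABPR}, the theorem has the following consequence.

\begin{corollary}[Exponential concentration of currents]\label{cor:LDP}
For all parameters as in Theorem \ref{thm:main}, the sequence
$(\mathfrak m_L^{(\omega)})_{L\in\N}$ satisfies an LDP with speed $|\Lambda_L|$
and the deterministic good rate function
\[
\rI^{(\cE)}(x)\doteq\sup_{s\in\R}\big\{sx-\rJ^{(s\cE)}\big\},
\]
whose only zero is $x^{(\cE)}$. For every closed set $\mathcal G\subset\R$ not
containing $x^{(\cE)}$,
\[
\limsup_{L\to\infty}\frac1{|\Lambda_L|}\ln\mathfrak m_L^{(\omega)}(\mathcal G)<0 .
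\]
\end{corollary}

\begin{proof}
The LDP follows from Theorems \ref{thm:main} and \ref{thm:GE}. Since
$\rJ^{(0)}=0$, we have $\rI^{(\cE)}(x)=0$ if and only if $\rJ^{(s\cE)}\geq sx$
for all $s$. By convexity and differentiability, this means $x=x^{(\cE)}$. The
infimum of a good rate function on a closed set is attained if it is finite, so
$\inf_{\mathcal G}\rI^{(\cE)}>0$.
\end{proof}

\section{Technical Proofs}\label{sec:proofs}

We fix $\beta,\vartheta,\lambda,\cE,\vec w$ and often omit the superscript
$(\omega)$.

\subsection{Bilinear Elements and Tilted States}

Let $\dG$ be the linear map from finite-rank operators on $\hh$ to $\cU$
defined by $\dG(|\varphi\rangle\langle\psi|)\doteq a(\varphi)^*a(\psi)$. The
identities
\begin{equation}\label{eq:dG}
\begin{aligned}
\dG(C)^*&=\dG(C^*), &\qquad \tau_t(\dG(C))&=\dG(\rme^{ith}C\rme^{-ith}),\\
[\dG(C),a(\varphi)^*]&=a(C\varphi)^*, & [\dG(C),\dG(C')]&=\dG([C,C'])
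\end{aligned}
\end{equation}
follow from the definitions and \eqref{eq:CAR} for operators of rank one, and
then in general by linearity. For bounded $C$ and finite $\Lambda$,
\begin{equation}\label{eq:dGP}
\dG(CP_\Lambda)=\sum_{x\in\Lambda}a(C\ee_x)^*a(\ee_x),
\end{equation}
which is norm continuous in $C$.

\begin{lemma}[Two-point function of tilted states]\label{lem:tilt}
Let $K$ be a self-adjoint operator of finite rank on $\hh$ and
$W\doteq\rme^{\dG(K)/2}$. The state $\varpi(B)\doteq\varrho(WBW)/\varrho(W^2)$
on $\cU$ satisfies
\[
\varpi\big(a(\varphi)^*a(\psi)\big)=\Big\langle\psi,
\big(1+\rme^{-K/2}\rme^{\beta h}\rme^{-K/2}\big)^{-1}\varphi\Big\rangle,
\qquad\varphi,\psi\in\hh .
\]
\end{lemma}

\begin{proof}
Exponentiating the relation $[\dG(K),a(\varphi)^*]=a(K\varphi)^*$ gives
$Wa(\varphi)^*=a(\rme^{K/2}\varphi)^*W$. Put
$M\doteq\rme^{K/2}\rme^{-\beta h}\rme^{K/2}$, a positive invertible operator.
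We move the creation operator once around the state, using \eqref{eq:KMS} in
the second step:
\begin{align*}
\varrho\big(Wa(\varphi)^*a(\psi)W\big)
&=\varrho\big(a(\rme^{K/2}\varphi)^*\,Wa(\psi)W\big)\\
&=\varrho\big(Wa(\psi)W\,a(\rme^{-\beta h}\rme^{K/2}\varphi)^*\big)
=\varrho\big(Wa(\psi)a(M\varphi)^*W\big).
\end{align*}
By \eqref{eq:CAR}, it follows that
$\varpi\big(a((1+M)\varphi)^*a(\psi)\big)=\langle\psi,M\varphi\rangle$. Replace
$\varphi$ with $(1+M)^{-1}\varphi$ and note that $M(1+M)^{-1}=(1+M^{-1})^{-1}$.
\end{proof}

\subsection{Covariant Families and the Ergodic Theorem}

Identify subsets of $\Z^d$, finite or not, with points of $\{0,1\}^{\Z^d}$.
Then $\Xi\doteq\Omega\times\{0,1\}^{\Z^d}$ is a compact metrizable space. Let
$U_x$ be the unitary operator with $U_x\ee_y\doteq\ee_{y+x}$.

\begin{definition}[Continuous covariant families]\label{def:C}
$\CC$ is the set of maps $C$ from $\Xi$ to the bounded operators on $\hh$ such
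that
\begin{itemize}
\item[(C1)] $\|C\|\doteq\sup_{(\omega,\Lambda)\in\Xi}\|C(\omega,\Lambda)\|<\infty$;
\item[(C2)] $C(\omega,\Lambda)\psi$ and $C(\omega,\Lambda)^*\psi$ are continuous
in $(\omega,\Lambda)$ for each $\psi\in\hh$;
\item[(C3)] $C(\chi_x\omega,\Lambda-x)=U_x^*C(\omega,\Lambda)U_x$ for all
$x\in\Z^d$ and $(\omega,\Lambda)\in\Xi$.
\end{itemize}
\end{definition}

These conditions are preserved by linear combinations, adjoints and uniform
limits. They are also preserved by products, because multiplication is jointly
strongly continuous on bounded sets of operators. So $\CC$ is a unital
$C^*$-algebra, in which exponentials, inverses and Riemann integrals are
computed pointwise.

The families $T_k$, $\omega_1$ and $P(\omega,\Lambda)\doteq P_\Lambda$ belong to
$\CC$. Indeed, (C1) and (C3) are immediate from their definitions. By (C1), it
suffices to check (C2) for $\psi=\ee_x$. In that case each of these operators,
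and its adjoint, gives a fixed basis vector times a continuous function of one
coordinate of $(\omega,\Lambda)$. By \eqref{eq:h}, $h\in\CC$ as well.

Define linear functionals of norm one on $\CC$ by
\begin{equation}\label{eq:traces}
\cT_L^{(\omega)}(C)\doteq\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}
\langle\ee_x,C(\omega,\Lambda_L)\ee_x\rangle,\qquad
\cT(C)\doteq\mathbb E\big[\langle\ee_0,C(\cdot,\Z^d)\ee_0\rangle\big].
\end{equation}
We compare them by means of Wiener's form of the Birkhoff theorem
\cite{Wiener}. For the version on cubes, see \cite[Appendix 14.A]{Georgii} or
\cite[Theorem 4.2]{Kirsch}.

\begin{theorem}[Pointwise ergodic theorem]\label{thm:erg}
For each bounded measurable $f:\Omega\to\mathbb C$ and almost every
$\omega\in\Omega$,
\begin{equation}\label{eq:erg}
\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}f(\chi_x\omega)
=\mathbb E[f].
\end{equation}
\end{theorem}

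Let $\tilde\Omega$ be the set of $\omega$ for which \eqref{eq:erg} holds for
\emph{every} continuous $f$. It is enough to require this on a countable dense
subset of the separable Banach space $C(\Omega)$. Hence $\tilde\Omega$ is
measurable and has full measure. It depends only on the law of the disorder.

\begin{proposition}[Space averages of covariant families]\label{prop:average}
For all $C\in\CC$ and $\omega\in\tilde\Omega$,
\[
\lim_{L\to\infty}\cT_L^{(\omega)}(C)
=\lim_{L\to\infty}\mathbb E\big[\cT_L^{(\cdot)}(C)\big]=\cT(C).
\]
\end{proposition}

\begin{proof}
The function $f(\omega,\Lambda)\doteq\langle\ee_0,C(\omega,\Lambda)\ee_0\rangle$
is continuous on the compact space $\Xi$, hence uniformly continuous. Given
$\varepsilon>0$, there is therefore $R\in\N$ such that
\[
|f(\omega',\Lambda)-f(\omega',\Z^d)|\leq\varepsilon
\qquad\text{for all }\omega'\in\Omega\text{ and }\Lambda\supset\Lambda_R .
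\]
By (C3), $\langle\ee_x,C(\omega,\Lambda_L)\ee_x\rangle=f(\chi_x\omega,\Lambda_L-x)$.
If $L>R$ and $x\in\Lambda_{L-R}$, then $\Lambda_L-x\supset\Lambda_R$. Thus
\[
\Big|\cT_L^{(\omega)}(C)-\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}
f(\chi_x\omega,\Z^d)\Big|
\leq\varepsilon+2\|C\|\,\frac{|\Lambda_L\setminus\Lambda_{L-R}|}{|\Lambda_L|}.
\]
Let $L\to\infty$ and then $\varepsilon\to0$. Since $f(\cdot,\Z^d)$ is
continuous, \eqref{eq:erg} gives $\cT_L^{(\omega)}(C)\to\cT(C)$. Finally,
$\cT_L^{(\omega)}(C)$ is continuous in $\omega$ and bounded by $\|C\|$, so the
expectations converge by dominated convergence.
\end{proof}

\subsection{The Covariant Family Associated with Currents}

Let $V_k\doteq-2\im T_k\in\CC$ and define
\begin{equation}\label{eq:X}
X\doteq2\sum_{k,q=1}^d w_k\int_{-\infty}^0\cE_q(\alpha)
\Big(\delta_{k,q}T_k+i\int_0^{-\alpha}
\rme^{-ith}PV_qP\,\rme^{ith}PV_k\,\dd t\Big)P\,\dd\alpha,
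\qquad K\doteq\re X .
\end{equation}
The integrands are continuous $\CC$-valued functions and $\cE$ has compact
support, so $X,K\in\CC$. Moreover $X=XP$. In particular, $X(\omega,\Lambda)$ and
$K(\omega,\Lambda)$ have finite rank if $\Lambda$ is finite.

\begin{lemma}[Currents as bilinear elements]\label{lem:current}
For all $\omega\in\Omega$ and finite, non-empty $\Lambda\subset\Z^d$,
\[
|\Lambda|\,\mathbb I_\Lambda^{(\omega,\cE)}=\dG\big(K(\omega,\Lambda)\big)
=\re\sum_{x\in\Lambda}a\big(X(\omega,\Lambda)\ee_x\big)^*a(\ee_x).
\]
\end{lemma}

\begin{proof}
Evaluate all families at $(\omega,\Lambda)$. By \eqref{eq:T} and \eqref{eq:h},
$\langle\ee_{x+e_k},\Delta_{\omega,\vartheta}\ee_x\rangle\ee_{x+e_k}=T_k\ee_x$.
So, by \eqref{eq:dGP}, the second sum in \eqref{eq:cond} equals
$\re\dG(T_kP)$, while
\[
\sum_{x,x+e_k\in\Lambda}I_{(x+e_k,x)}=-2\im\dG(PT_kP)=\dG(PV_kP).
\]
For self-adjoint $A$ and $B$, one has $i[A,B]=2\re(iAB)$. Together with
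\eqref{eq:dG}, this yields
\[
|\Lambda|\{\mathcal C_\Lambda(u)\}_{k,q}
=2\re\Big(\delta_{k,q}\,\dG(T_kP)+\int_0^u
\dG\big(i\rme^{-ith}PV_qP\,\rme^{ith}PV_kP\big)\dd t\Big).
\]
Insert this into \eqref{eq:current}. By \eqref{eq:dGP}, $\dG$ commutes with the
integrals, and we get
$|\Lambda|\,\mathbb I_\Lambda^{(\omega,\cE)}=\re\dG(X)=\dG(K)$. The last
expression of the lemma is \eqref{eq:dGP} for $X=XP$.
\end{proof}

\subsection{Existence and Analyticity of Generating Functions}

For $s\in\R$, the element $\rme^{-sK/2}\rme^{\beta h}\rme^{-sK/2}$ of the
$C^*$-algebra $\CC$ is positive. We may therefore define, in $\CC$,
\begin{equation}\label{eq:GF}
G_s\doteq\big(1+\rme^{-sK/2}\rme^{\beta h}\rme^{-sK/2}\big)^{-1},\qquad
F_s\doteq\int_0^sG_uX\,\dd u .
\end{equation}
The element being inverted is an entire function of $s$, and inversion is
holomorphic on the open set of invertible elements. Hence $s\mapsto G_s$ and
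$s\mapsto F_s$ are real analytic maps from $\R$ to $\CC$.

\begin{proposition}[Generating functions as space averages]\label{prop:exact}
For all $\omega\in\Omega$, $L\in\N$ and $s\in\R$,
\[
\rJ_L^{(\omega,s\cE)}=\re\cT_L^{(\omega)}(F_s).
\]
\end{proposition}

\begin{proof}
Evaluate all families at $(\omega,\Lambda_L)$ and put $Q\doteq\dG(K)$. By Lemma
\ref{lem:current} and the linearity of the current in $\cE$, we have
$|\Lambda_L|\,\rJ_L^{(\omega,s\cE)}=\ln\varrho(\rme^{sQ})$. Let $\varpi_s$ be the
state of Lemma \ref{lem:tilt} associated with $sK$. Lemmata \ref{lem:current}
and \ref{lem:tilt} give
\[
\partial_s\ln\varrho(\rme^{sQ})=\varpi_s(Q)
=\re\sum_{x\in\Lambda_L}\varpi_s\big(a(X\ee_x)^*a(\ee_x)\big)
=\re\sum_{x\in\Lambda_L}\langle\ee_x,G_sX\ee_x\rangle .
\]
Divide by $|\Lambda_L|$ and integrate from $0$, where
$\ln\varrho(\rme^{sQ})$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
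Take the set $\tilde\Omega$ defined after Theorem \ref{thm:erg}, which does not
depend on $\beta,\vartheta,\lambda,\cE,\vec w$. By Propositions
\ref{prop:exact} and \ref{prop:average}, for all $s\in\R$ and
$\omega\in\tilde\Omega$, both $\rJ_L^{(\omega,s\cE)}$ and
$\mathbb E[\rJ_L^{(\cdot,s\cE)}]$ converge to
\begin{equation}\label{eq:formula}
\rJ^{(s\cE)}=\re\cT(F_s)=\int_0^s\re\,\mathbb E\big[\langle\ee_0,
(G_uX)(\cdot,\Z^d)\,\ee_0\rangle\big]\dd u .
\end{equation}
The case $s=1$ is (i). The function \eqref{eq:formula} is real analytic because
$F_s$ is and $\cT$ is a bounded linear functional. It is convex as a pointwise
limit of convex functions, since
$\partial_s^2\ln\varrho(\rme^{sQ})=\varpi_s(Q^2)-\varpi_s(Q)^2\geq0$. This
proves (ii). Assertion (iii) is Proposition \ref{prop:average} for
$C=\partial_s^nF_s\in\CC$.
\end{proof}

\begin{remark}
Only ergodicity under the full group $\Z^d$ was used. A box decomposition leads
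instead to averages over the sublattices $(2l+1)\Z^d$, as in
\cite[Corollary 4.18]{ABPR}. These require additional care, since an ergodic
law need not be ergodic under a sublattice, as periodic potentials show. On the
other hand, the estimates of \cite{ABPR} quantify boundary effects, which the
compactness argument does not. No such rate enters Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{Large Deviation Formalism}\label{app:LD}

A function $\rI:\R\to[0,\infty]$ is a good rate function if the sets
$\{\rI\leq m\}$, $m\geq0$, are compact. Let $(\mathfrak n_L)_{L\in\N}$ be
positive numbers tending to infinity. Probability measures
$(\mathfrak m_L)_{L\in\N}$ on $\R$ satisfy an LDP with speed $\mathfrak n_L$ and
rate function $\rI$ if, for each Borel set $\mathcal G$ with interior
$\mathcal G^\circ$ and closure $\bar{\mathcal G}$,
\[
-\inf_{\mathcal G^\circ}\rI
\leq\liminf_{L\to\infty}\frac{\ln\mathfrak m_L(\mathcal G)}{\mathfrak n_L}
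\leq\limsup_{L\to\infty}\frac{\ln\mathfrak m_L(\mathcal G)}{\mathfrak n_L}
\leq-\inf_{\bar{\mathcal G}}\rI .
\]
Corollary \ref{cor:LDP} uses the following criterion, see
\cite[Theorem II.6.1]{Ellis} or \cite[Theorem 2.3.6]{DZ}.

\begin{theorem}[G\"artner-Ellis]\label{thm:GE}
Suppose that
$J(s)\doteq\lim_{L\to\infty}\mathfrak n_L^{-1}\ln\int\rme^{\mathfrak n_Lsx}\,
\mathfrak m_L(\dd x)$ exists and is finite for every $s\in\R$, and that $J$ is
differentiable on $\R$. Then $(\mathfrak m_L)_{L\in\N}$ satisfies an LDP with
speed $\mathfrak n_L$ and good rate function
$\rI(x)\doteq\sup_{s\in\R}\{sx-J(s)\}$.
\end{theorem}

\end{document}
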